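# Black noise in compact monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a compact metrizable monoid and a process in it with stationary independent increments and continuous paths whose noise is black: it has no Brownian and no Poisson component. Thus a nonclassical noise requires neither a discontinuous multiplication nor maps that expand distances. We first prove a deterministic gluing theorem for an infinite tower of nonlinear integral equations. Gluing defines the monoid, and a central limit theorem supplies the measure. The same construction shows that the critical Hölder exponent for nonclassical flows in compact monoids is $1/2$.

**Contents.** 0. Introduction. 1. Probabilistic background. 2. A compact monoid of solutions. 3. Random solutions. 4. The first chaos. 5. The critical exponent.

## 0. Introduction

A process with stationary independent increments in a Lie group is driven by Brownian motions and Poisson processes [Hun56, AK93]. In Tsirelson's terminology, its noise is *classical*. The same conclusion holds in two larger settings:

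1. processes in compact metrizable groups, since these groups are inverse limits of Lie groups;
2. continuous processes in the unitary group of a separable Hilbert space, with the strong topology [Tsi98].

Not every noise is classical. Tsirelson and Vershik constructed a *black* noise, one with no classical part at all [TV98]. Nonclassical noises were then found in stochastic flows: Warren's splitting and sticky examples [War99, War02], the coalescing Brownian flow [Tsi04a], and the sticky flows of Le Jan and Raimond [LR04].

These flows consist of discontinuous maps or kernels. Tsirelson emphasizes that the semigroups needed for such examples fail to be topological, and he develops the general theory without assuming that multiplication is continuous [Tsi04b, §2a]. This leaves the question of whether continuity, together with compactness, forces a noise to be classical, as it does for groups.

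We show that it does not. We know of no earlier nonclassical flow in a compact, or even locally compact, topological semigroup.

### Statement of results

A *compact monoid* is a compact metrizable space with a jointly continuous associative multiplication and a unit $1$.

**0.1 Definition.** A *flow* in a compact monoid $S$ is a family of random elements $X_{s,t}\in S$, indexed by real numbers $s\le t$, such that:

1. $X_{t,t}=1$ and $X_{r,s}X_{s,t}=X_{r,t}$ almost surely;
2. the increments over nonoverlapping intervals are independent;
3. the law of $X_{s,t}$ depends only on $t-s$, and $X_{0,t}\to1$ in probability as $t\to0$.

Its *noise* is the family of $\sigma$-fields
$$\mathcal F_{s,t}=\sigma(X_{u,v}:s\le u\le v\le t),\qquad -\infty\le s\le t\le\infty .$$
Its *first chaos* $H_1$ is the space of $f\in L^2(\mathcal F_{-\infty,\infty})$ such that
$$f=\mathbf E(f\mid\mathcal F_{-\infty,t})+\mathbf E(f\mid\mathcal F_{t,\infty})\qquad\text{for every }t\in\mathbf R .$$
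The noise is *classical* if $H_1$ generates $\mathcal F_{-\infty,\infty}$ modulo null sets. It is *black* if $H_1=0$ and $\mathcal F_{-\infty,\infty}$ is nontrivial.

**0.2 Theorem** (Proposition 2.8 and Theorem 4.5). *There is a path-connected compact monoid $S$ and a flow $X$ in $S$ whose noise is black. For every outcome, the map $(s,t)\mapsto X_{s,t}$ is continuous and $X_{r,s}X_{s,t}=X_{r,t}$ for all $r\le s\le t$.*

A metric $d$ defining the topology of $S$ is *subinvariant* if $d(axb,ayb)\le d(x,y)$ for all $a,b,x,y\in S$. Such a metric always exists (Observation 1.2). The translations $z\mapsto zX_{s,t}$ are then $1$-Lipschitz, and they determine $X_{s,t}$. Hence:

**0.3 Corollary.** *A stochastic flow of $1$-Lipschitz self-maps of a compact metric space can generate a black noise.*

Our second theorem determines how much regularity in time forces a flow to be classical.

**0.4 Theorem** (Propositions 5.2 and 5.4).

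1. *Let $X$ be a flow in a compact monoid with a subinvariant metric $d$. If $\mathbf E\,d(X_{0,t},1)^2=O(t)$ as $t\to0$, then the noise of $X$ is classical.*
2. *For every $0<\beta<1/2$ there are a compact monoid, a subinvariant metric $d$, and a flow with nonclassical noise such that $d(X_{s,t},1)\le(t-s)^\beta$ for every outcome and all $s\le t$.*

Part (1) is a quick consequence of Tsirelson's spectral criterion. It shows that the range of exponents in part (2) is optimal.

The construction uses functions $x_v\colon\mathbf R\to[-1,1]$ indexed by the vertices of a binary tree. Each is obtained from its two children by multiplying them, integrating over a short window, rescaling, and taking the sine. The rescaling is large enough for random fluctuations to survive at every level. It is also small enough that the effect of an *arbitrary* change on a very short interval dies out on its way to the root. The first property gives a nontrivial noise, and the second gives a continuous concatenation.

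The idea of an infinite tower of nonlinear moving averages, in which the influence of a cut disappears, is due to Tsirelson and Vershik [TV98]. They also use trees to construct black factorizations over the Cantor set. Two features matter here. We glue all solutions rather than almost all, which produces the monoid. We also multiply independent children, which keeps covariances nonnegative and makes the first chaos split along the tree.

**0.5 Remark.** We do not decide whether a finite-dimensional compact monoid can carry a nonclassical flow. For the Hölder examples in Theorem 0.4 we prove only that the noise is nonclassical, not that it is black.

### Linear overview

Section 1 collects elementary facts about flows and cumulants. Section 2 is deterministic: it proves the gluing theorem and constructs the monoid. Section 3 constructs the probability measure. In Section 4 we analyze the first chaos and prove Theorem 0.2. Section 5 proves Theorem 0.4.

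## 1. Probabilistic background

We record three facts for later use. For an interval $I$ with endpoints $s\le t$, we write $\mathcal F_I=\mathcal F_{s,t}$.

**1.1 Observation.** For any flow and any $r\le s\le t$, the $\sigma$-fields $\mathcal F_{r,s}$ and $\mathcal F_{s,t}$ are independent and generate $\mathcal F_{r,t}$.

Let $f\in H_1$. Taking expectations in the defining identity gives $\mathbf Ef=0$. Conditioning the identity at time $s$ on $\mathcal F_{-\infty,t}$, for $s\le t$, gives
$$\mathbf E(f\mid\mathcal F_{-\infty,t})=\mathbf E(f\mid\mathcal F_{-\infty,s})+\mathbf E(f\mid\mathcal F_{s,t}).$$
Hence $f=\sum_{I\in\mathcal P}\mathbf E(f\mid\mathcal F_I)$ for every finite partition $\mathcal P$ of $\mathbf R$ into intervals.

**1.2 Observation.** Let $d_0$ be a metric defining the topology of a compact monoid $S$, and put
$$d(x,y)=\sup_{a,b\in S}d_0(axb,ayb).$$
Then $d\ge d_0$, and $d$ is continuous because multiplication is uniformly continuous. So $d$ is a subinvariant metric.

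**1.3 Recollection.** The joint cumulant $\kappa(\eta_1,\dots,\eta_q)$ of bounded random variables is multilinear. It is bounded in terms of $q$ and the sup norms of the $\eta_i$. It vanishes if the variables split into two nonempty independent groups.

Suppose that a sequence of centered random variables has convergent variances, and that for each $q\ge3$ its $q$-th cumulants tend to zero. By the method of moments, it converges in law to the centered Gaussian with the limiting variance.

## 2. A compact monoid of solutions

In §2.1 we introduce the equations and estimate how a perturbation travels toward the root. In §2.2 we deduce that solutions can be cut and glued uniquely. In §2.3 we use gluing to define a multiplication.

### 2.1 The equations

**2.1 Notation.** Let $V$ be the set of finite binary words, and write $|v|$ for the length of $v\in V$. Throughout this section we fix positive *scales* $\delta_k$ and *gains* $c_k$ satisfying
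$$\delta_0=1,\qquad \delta_{k+1}\le2^{-10}\delta_k,\qquad c_k\le8(\delta_k\delta_{k+1})^{-1/2}.$$
Put $L_k=16^k\delta_k^{-1/2}$. Then
$$2c_k\delta_k\le L_{k+1}/L_k\qquad\text{and}\qquad L_k\delta_k\le2^{-k}.\tag{1}$$

**2.2 Definition.** A *solution* is a family $x=(x_v)_{v\in V}$ of continuous functions $\mathbf R\to[-1,1]$ such that
$$x_v(t)=\sin\left(c_k\int_{t-\delta_k}^{t}x_{v0}(u)\,x_{v1}(u)\,du\right),\qquad k=|v|.\tag{2}$$
We write $\Xi$ for the space of solutions, with the topology of locally uniform convergence of each component.

Every function given by the right side of (2) is $2c_k$-Lipschitz. By the Arzelà–Ascoli theorem, $\Xi$ is therefore compact and metrizable. It contains the zero solution. The shifts $(\tau_sx)_v(u)=x_v(u-s)$ define a continuous action of $\mathbf R$ on $\Xi$.

**2.3 Lemma.** *For $x,y\in\Xi$, put $D_n=\max_{|w|=n}\|x_w-y_w\|_{L^1(\mathbf R)}$. If $|v|=k<n$, then*
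$$\|x_v-y_v\|_\infty\le\frac{L_n}{L_k\delta_k}\,D_n .$$

*Proof.* The sine is $1$-Lipschitz and all components are bounded by $1$, so
$$|x_v(t)-y_v(t)|\le c_k\int_{t-\delta_k}^t\bigl(|x_{v0}-y_{v0}|+|x_{v1}-y_{v1}|\bigr).$$
This gives $\|x_v-y_v\|_\infty\le2c_kD_{k+1}$. Integrating in $t$ gives $D_k\le2c_k\delta_kD_{k+1}$. Iterate the second inequality and apply (1). ∎

### 2.2 Gluing

**2.4 Definition.** Let $-\infty\le s\le t\le\infty$. Two solutions $x,y$ *agree on $(s,t)$* if
$$x_v(u)=y_v(u)\qquad\text{whenever}\qquad s+2\delta_{|v|}<u<t .$$
This is an equivalence relation, and it passes to subintervals.

**2.5 Proposition.** *Let $-\infty=t_0<t_1\le\dots\le t_m<t_{m+1}=\infty$, and let $x^0,\dots,x^m\in\Xi$. There is a unique solution $z$ that agrees with $x^i$ on $(t_i,t_{i+1})$ for every $i$. It depends continuously on $(t_1,\dots,t_m,x^0,\dots,x^m)$.*

We call $z$ the *gluing* of $x^0,\dots,x^m$ at $t_1,\dots,t_m$.

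*Proof.* We first prove uniqueness. At level $n$, two such solutions can differ only on $\bigcup_{i=1}^m[t_i,t_i+2\delta_n]$. Hence $D_n\le4m\delta_n$. Since $L_n\delta_n\to0$, Lemma 2.3 shows that the two solutions are equal.

For existence, fix $n$. For $|v|=n$, let $z^{(n)}_v$ equal $x^i_v$ on the part of the line between $t_i$ and $t_{i+1}$, with value $0$ at the cut points. For $|v|<n$, define $z_v^{(n)}$ recursively by (2). Since $\delta_k\ge 2\delta_{k+1}$, we have
$$s+2\delta_k<u<t\quad\Longrightarrow\quad[u-\delta_k,u]\subset(s+2\delta_{k+1},t).\tag{3}$$
Descending induction on $|v|$ therefore gives $z^{(n)}_v(u)=x^i_v(u)$ whenever $t_i+2\delta_{|v|}<u<t_{i+1}$.

For $n>|v|$, the function $z_v^{(n)}$ is $2c_{|v|}$-Lipschitz. Along a subsequence, every component thus converges locally uniformly. The limit is a solution with the required agreements.

Finally, consider a convergent sequence of gluing data. The inequalities in Definition 2.4 are strict, so every limit point of the corresponding gluings satisfies the agreements for the limiting data. Uniqueness and compactness of $\Xi$ now give continuity. ∎

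### 2.3 The monoid

**2.6 Construction.** Let $S^\circ\subset[0,\infty)\times\Xi$ be the closed set of pairs $(t,x)$ such that $x$ agrees with $0$ on $(-\infty,0)$ and on $(t,\infty)$. We call $t$ the *length* of $(t,x)$. Define
$$(s,x)\cdot(t,y)=(s+t,z),$$
where $z$ is the gluing of $x$ and $\tau_sy$ at $s$. This pair again belongs to $S^\circ$.

Let $S=S^\circ\cup\{\infty\}$ be the one-point compactification of $S^\circ$. We extend the multiplication by making $\infty$ absorbing.

**2.7 Construction.** For $x\in\Xi$ and real $s\le t$, let $x[s,t]$ be the gluing of $0,x,0$ at $s,t$. Put
$$X_{s,t}(x)=\bigl(t-s,\ \tau_{-s}(x[s,t])\bigr)\in S^\circ .$$

**2.8 Proposition.**

1. *$S$ is a path-connected compact monoid with unit $(0,0)$.*
2. *$X_{s,t}(x)$ is continuous in $(s,t,x)$. Moreover, $X_{t,t}=1$, $X_{r,s}X_{s,t}=X_{r,t}$, and $X_{s+h,t+h}=X_{s,t}\circ\tau_{-h}$.*
3. *For $-\infty\le s\le t\le\infty$,*
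$$\mathcal F_{s,t}=\sigma\bigl(x_v(u):v\in V,\ s+2\delta_{|v|}<u<t\bigr).$$
*In particular, $\mathcal F_{-\infty,\infty}$ is the Borel $\sigma$-field of $\Xi$.*

*Proof.* Both bracketings of $(r,x)(s,y)(t,z)$ are given by the gluing of $x,\tau_ry,\tau_{r+s}z$ at $r,r+s$. So multiplication is associative. Uniqueness of gluing also shows that $(0,0)$ is a unit and is the only element of length zero.

Multiplication on $S^\circ$ is continuous by Proposition 2.5. The length function is additive and proper, so multiplication remains continuous when a factor is $\infty$. The path $u\mapsto X_{0,u}(x)$, for $0\le u\le t$, joins the unit to $(t,x)$. The path $u\mapsto(u,0)$, for $0\le u\le\infty$, joins the unit to $\infty$. This proves (1).

The gluing of $x[r,s]$ and $x[s,t]$ at $s$ is the gluing of $0,x,x,0$ at $r,s,t$. So is $x[r,t]$. This proves $X_{r,s}X_{s,t}=X_{r,t}$. The rest of (2) is immediate from Proposition 2.5.

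For (3), first let $s$ and $t$ be finite. By uniqueness, $X_{s,t}(x)=X_{s,t}(y)$ if and only if $x$ and $y$ agree on $(s,t)$. Thus $X_{s,t}$ has the same fibers as the family of evaluations displayed in (3), in which we may take $u$ rational. Two continuous maps from a compact space to metrizable spaces with the same fibers differ by a homeomorphism of their images. They therefore generate the same $\sigma$-field. Taking joins over subintervals gives (3) in general. ∎

## 3. Random solutions

We now construct a measure on $\Xi$ under which $X$ is a nontrivial flow. In §3.1 we isolate a class of stationary processes preserved by one step of (2). In §3.2 we pass to infinitely many steps.

### 3.1 One step of the tower

**3.1 Definition.** Let $a$ be a stationary process on $\mathbf R$ with continuous paths in $[-1,1]$, and put $C(u)=\mathbf E\,a(0)a(u)$. We call $a$ *$\varepsilon$-admissible* if:

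1. $a$ and $-a$ have the same law;
2. $(a(u))_{u\le0}$ and $(a(u))_{u\ge2\varepsilon}$ are independent;
3. $C(u)\ge1/8$ for $|u|\le\varepsilon/2$.

In this case $C$ vanishes outside $[-2\varepsilon,2\varepsilon]$, and
$$\sigma^2:=\int_{\mathbf R}C(u)^2\,du\ \ge\ \varepsilon/64.\tag{4}$$

**3.2 Example.** Let $B$ be a two-sided standard Brownian motion, and set
$$a(t)=\sin\bigl(\delta^{-1/2}(B(t)-B(t-\delta))\bigr).$$
For $|u|\le\delta$ we have $C(u)=e^{-1}\sinh(1-|u|/\delta)$. This exceeds $1/6$ when $|u|\le\delta/2$, so $a$ is $\delta$-admissible.

**3.3 Construction.** Let $a,b$ be independent processes with the same $\varepsilon$-admissible law, and let $\delta\ge2\varepsilon$. Define
$$(a*_\delta b)(t)=\sin\left(c\int_{t-\delta}^ta(u)b(u)\,du\right),\qquad c=(\delta\sigma^2)^{-1/2}.$$
By (4), $c\le8(\delta\varepsilon)^{-1/2}$. The process $a*_\delta b$ is stationary and satisfies conditions (1) and (2) of Definition 3.1 at scale $\delta$.

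**3.4 Lemma.** *Let $\varepsilon_j\to0$. For each $j$, let $a_j,b_j,b'_j$ be independent processes with a common $\varepsilon_j$-admissible law. Then*
$$W_j(t)=\sigma_j^{-1}\int_0^ta_jb_j,\qquad W'_j(t)=\sigma_j^{-1}\int_0^ta_jb'_j$$
*converge jointly in law, for locally uniform convergence, to two independent standard Brownian motions.*

*Proof.* We suppress the index $j$. Let $h,h'$ be compactly supported step functions, and put
$$\eta=hab+h'ab',\qquad Z=\sigma^{-1}\int\eta .$$
The processes $ab$ and $ab'$ are centered and uncorrelated, and each has covariance $C^2$. The function $C^2/\sigma^2$ is a probability density supported in $[-2\varepsilon,2\varepsilon]$. Therefore
$$\operatorname{Var}Z\longrightarrow\|h\|_2^2+\|h'\|_2^2 .$$

The $q$-th cumulant of $Z$ is
$$\sigma^{-q}\int\kappa\bigl(\eta(u_1),\dots,\eta(u_q)\bigr)\,du_1\cdots du_q .$$
The integrand is uniformly bounded. It vanishes if the $u_i$, arranged in increasing order, have a gap of length at least $2\varepsilon$. By (4), the cumulant is $O(\varepsilon^{q-1}\sigma^{-q})=O(\varepsilon^{q/2-1})$. Recollection 1.3 now gives convergence of the finite-dimensional distributions.

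For $\ell=|t-s|$, the same computation with $q=2$ and $q=4$ gives
$$\mathbf E|W(t)-W(s)|^4\le3\ell^2+K\,\varepsilon^{-2}\,\ell\min(\varepsilon,\ell)^3\le(3+K)\ell^2,$$
where $K$ is an absolute constant. The same bound holds for $W'$. Kolmogorov's tightness criterion finishes the proof. ∎

**3.5 Proposition.** *Let $\delta,R,\gamma>0$. There is a number $\varepsilon_0=\varepsilon_0(\delta,R,\gamma)\in(0,\delta/2]$ with the following property. If $\varepsilon\le\varepsilon_0$, and $a,b$ are independent with the same $\varepsilon$-admissible law, then:*

1. *$a*_\delta b$ is $\delta$-admissible;*
2. *for every function $g\colon C([-R,R],[-1,1])\to[-1,1]$ that is $1$-Lipschitz for the sup norm,*
$$\operatorname{Var}\mathbf E\bigl(g(a*_\delta b)\mid a\bigr)\le\gamma .$$

*Proof.* Otherwise there is a sequence of counterexamples with $\varepsilon_j\to0$. Adjoin a third independent copy $b'_j$, and put
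$$z_j=a_j*_\delta b_j,\qquad z'_j=a_j*_\delta b'_j .$$
By Lemma 3.4, the pair $(z_j,z'_j)$ converges in law to two independent copies of the process in Example 3.2. Recall that on a separable metric space, convergence in law is uniform over uniformly bounded, uniformly Lipschitz families of test functions [Dud02, §11.3].

Apply this first to the functions $z\mapsto z(0)z(u)$ with $|u|\le\delta/2$. Since $1/6>1/8$, statement (1) holds for large $j$.

The processes $z_j$ and $z_j'$ are conditionally independent and identically distributed given $a_j$. Hence
$$\operatorname{Var}\mathbf E\bigl(g(z_j)\mid a_j\bigr)=\operatorname{Cov}\bigl(g(z_j),g(z'_j)\bigr).$$
The right side tends to zero uniformly in $g$. So (2) also holds for large $j$, a contradiction. ∎

**3.6 Observation.** Definition 3.1 and Construction 3.3 are compatible with rescaling time. Thus there is an absolute constant $M_0\ge2^{10}$ such that Proposition 3.5(1) holds whenever $\delta/\varepsilon\ge M_0$.

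### 3.2 The limiting measure

**3.7 Notation.** For $v\in V$, write $\mathcal G_v=\sigma(x_{vw}:w\in V)$ for the $\sigma$-field of the subtree below $v$.

For an infinite binary word $\omega$, let $\iota_\omega$ change the sign of $x_v$ when $v$ is a prefix of $\omega$, and fix all other components. A prefix of $\omega$ has exactly one child that is a prefix, and any other word has none. Hence $\iota_\omega$ preserves the equations (2).

**3.8 Proposition.** *Let $\delta_0=1$ and $\delta_k/\delta_{k+1}\ge M_0$ for all $k$. There are gains $c_k$ as in Notation 2.1 and a shift-invariant probability measure $\mathbf P$ on $\Xi$ such that:*

1. *for every $t$, the $\sigma$-fields $\mathcal F_{-\infty,t}$ and $\mathcal F_{t,\infty}$ are independent;*
2. *for every $k$, the $\sigma$-fields $\mathcal G_v$ with $|v|=k$ are independent;*
3. *the processes $x_v$ with $|v|=k$ have a common $\delta_k$-admissible law, and $x_v=x_{v0}*_{\delta_k}x_{v1}$;*
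4. *every $\iota_\omega$ preserves $\mathbf P$.*

*In particular, $X$ is a flow in $S$ with nontrivial noise.*

*Proof.* Fix $n$. At the words of length $n$, place independent copies of Example 3.2 at scale $\delta_n$. Define the processes at shorter words recursively by Construction 3.3, and call the resulting gains $c_k^{(n)}$. By Observation 3.6, the processes at level $k$ are $\delta_k$-admissible, and
$$c_k^{(n)}\le A_k:=8(\delta_k\delta_{k+1})^{-1/2}.$$
Now replace all components with $|v|\ge n$ by zero. We obtain a law $\mathbf P_n$ on the compact space of families of $[-1,1]$-valued functions whose $v$-th component is $2A_{|v|}$-Lipschitz.

Pass to a subsequence along which $\mathbf P_n$ converges weakly to a measure $\mathbf P$, and each $c_k^{(n)}$ converges to a number $c_k$. The difference between the two sides of (2) is jointly continuous in the family and the gain. So $\mathbf P$ is concentrated on the solutions for the gains $c_k$.

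Under $\mathbf P_n$, the variable $x_v(u)$ depends only on the Brownian motions placed below $v$, and only on their increments in $[u-2\delta_{|v|},u]$. In view of Proposition 2.8(3), this gives (1) and (2) for $\mathbf P_n$. Changing the sign of the Brownian motion at the length $n$ prefix of $\omega$ gives (4) for $\mathbf P_n$. Independence, invariance, and the conditions of Definition 3.1 all pass to weak limits.

Finally, the covariance functions at level $k+1$ converge pointwise. They are bounded by $1$ and supported in $[-2\delta_{k+1},2\delta_{k+1}]$, so the quantities $\sigma^2$ converge as well. Thus $c_k$ is the positive constant prescribed by Construction 3.3 for the limiting law. This proves (3).

By Proposition 2.8, statement (1) and shift-invariance make $X$ a flow. Its noise is nontrivial because $\operatorname{Var}x_\varnothing(0)\ge1/8$. ∎

## 4. The first chaos

Throughout this section we use the measure of Proposition 3.8. In §4.1 we show that a function which is additive in time is also additive over the branches of the tree. This already implies that the noise is nonclassical. In §4.2 we choose the scales so that the first chaos vanishes.

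### 4.1 Splitting along the tree

**4.1 Notation.** Let $\mathcal H_k$ be the set of functions $\Xi\to[-1,1]$ obtained by applying a $[-1,1]$-valued $1$-Lipschitz function to the family $(x_v|_{[-k,k]})_{|v|\le k}$. Here we use the maximum of the sup norms. The sets $\mathcal H_k$ increase with $k$. By the Stone–Weierstrass theorem, their union spans a dense subspace of $L^2(\mathbf P)$.

Let $\mathcal P_j$ be the partition of $\mathbf R$ by the points of $\delta_j\mathbf Z\cap[-j,j]$.

**4.2 Lemma.** *For every $g\in L^2(\mathbf P)$,*
$$\max_{I\in\mathcal P_j}\|\mathbf E(g\mid\mathcal F_I)-\mathbf Eg\|_2\longrightarrow0\qquad(j\to\infty).$$

*Proof.* It suffices to treat $g\in\mathcal H_k$. Such a function is $\mathcal F_{-k-3,k+1}$-measurable, so the two unbounded intervals contribute zero for large $j$.

Let $I=(s,s+\delta_j)$ with $j>k$, and let $x'$ be the gluing of $x,0,x$ at the endpoints of $I$. The continuous function $g_I(x)=g(x')$ depends only on the agreement classes of $x$ on the two complementary intervals. As in the proof of Proposition 2.8(3), it is measurable with respect to their $\sigma$-fields. It is therefore independent of $\mathcal F_I$.

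At level $j$, the solutions $x$ and $x'$ can differ only on $[s,s+3\delta_j]$. Lemma 2.3 gives
$$\|g-g_I\|_\infty\le\frac{6L_j\delta_j}{\min_{i\le k}L_i\delta_i}.$$
This tends to zero uniformly in $I$. To conclude, note that $\|\mathbf E(g\mid\mathcal F_I)-\mathbf Eg\|_2\le2\|g-g_I\|_\infty$. ∎

The next statement is an instance of the familiar additivity of the first chaos under independent products of noises. We include a proof.

**4.3 Proposition.** *For every $f\in H_1$ and every $n$, there is an orthogonal decomposition*
$$f=\sum_{|w|=n}\mathbf E(f\mid\mathcal G_w).$$

*Proof.* The $\mathcal G_w$ with $|w|=n$ are independent, and by (2) they generate the Borel $\sigma$-field. Hence
$$L^2(\mathbf P)=\bigoplus_{A\subset\{0,1\}^n}H_A,\qquad H_A=\bigotimes_{w\in A}L^2_0(\mathcal G_w),$$
where $L_0^2$ denotes the functions of mean zero. We must show that the components of $f$ with $|A|\ge2$ vanish.

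By Proposition 2.8(3) and implication (3), each $\mathcal F_I$ is generated by its evaluations at levels at least $n$. Thus $\mathcal F_I=\bigvee_w\mathcal G_{w,I}$ for suitable $\mathcal G_{w,I}\subset\mathcal G_w$. Conditional expectation onto $\mathcal F_I$ therefore preserves each $H_A$ and acts factor by factor.

On functions of mean zero, the operator
$$R_j=\sum_{I\in\mathcal P_j}\mathbf E(\,\cdot\mid\mathcal F_I)$$
is an orthogonal projection. Let $g=g_1\cdots g_m\in H_A$ be an elementary tensor of unit vectors, with $m\ge2$. Then
$$\|R_jg\|_2^2=\sum_{I\in\mathcal P_j}\prod_{l=1}^m\|\mathbf E(g_l\mid\mathcal F_I)\|_2^2\le\max_{I\in\mathcal P_j}\|\mathbf E(g_1\mid\mathcal F_I)\|_2^2,$$
because $\sum_I\|\mathbf E(g_2\mid\mathcal F_I)\|_2^2\le1$. By Lemma 4.2, $R_j\to0$ strongly on $H_A$ whenever $|A|\ge2$. On the other hand, $R_jf=f$ by Observation 1.1. The claim follows. ∎

**4.4 Corollary.** *For every choice of scales in Proposition 3.8, the noise of $X$ is nonclassical.*

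*Proof.* Let $f\in H_1$, and put $f_w=\mathbf E(f\mid\mathcal G_w)$. Proposition 4.3 gives orthogonal decompositions $f_w=f_{w0}+f_{w1}$. So the numbers $\|f_w\|_2^2$ are the masses of the cylinders for a finite measure on the space of infinite binary words.

Suppose that $\omega$ is not an atom of this measure, and let $w$ be its prefix of length $n$. The involution $\iota_\omega$ fixes every summand in Proposition 4.3 except possibly $f_w$. Therefore
$$\|f\circ\iota_\omega-f\|_2\le2\|f_w\|_2\longrightarrow0\qquad(n\to\infty).$$

A finite measure has only countably many atoms, and $H_1$ is separable. Hence some $\iota_\omega$ fixes all of $H_1$, and so fixes every $\sigma(H_1)$-measurable function. But it changes the sign of $x_\varnothing(0)$, which has positive variance. ∎

### 4.2 Blackness

**4.5 Theorem.** *Define the scales recursively by $\delta_0=1$ and*
$$\delta_{k+1}=\min\Bigl\{\delta_k/M_0,\ \varepsilon_0\bigl(\delta_k,\ k+2,\ 4^{-k}L_k^{-2}\bigr)\Bigr\}.$$
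*Then the noise of the flow given by Proposition 3.8 is black.*

Since $L_k=16^k\delta_k^{-1/2}$, this recursion does not involve the gains.

*Proof.* Let $h\in\mathcal H_k$. By (2), we can write $h$ as a function of the level $k$ components alone, restricted to $[-k-2,k+2]$. Passing from level $j+1$ to level $j$ multiplies sup norm distances by at most $2c_j\delta_j\le L_{j+1}/L_j$. So this function is $L_k$-Lipschitz.

Fix a word $v$ of length $k$. The other components at level $k$ are independent of $\mathcal G_v$. Integrating them out gives
$$\mathbf E(h\mid\mathcal G_v)=g(x_v),$$
where $g$ is $L_k$-Lipschitz and takes values in $[-1,1]$.

Let $w$ be either child of $v$. The process at the other child is independent of $\mathcal G_w$, so
$$\mathbf E(h\mid\mathcal G_w)=\mathbf E\bigl(g(x_{v0}*_{\delta_k}x_{v1})\mid x_w\bigr).$$
Proposition 3.5(2), applied to $g/L_k$, shows that this function has variance at most $4^{-k}$.

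Now let $f\in H_1$. Proposition 4.3 and the Cauchy–Schwarz inequality give
$$|\mathbf E(fh)|\le\|f\|_2\Bigl(\sum_{|w|=k+1}\operatorname{Var}\mathbf E(h\mid\mathcal G_w)\Bigr)^{1/2}\le2^{(1-k)/2}\|f\|_2 .$$
The function $h$ belongs to $\mathcal H_{k'}$ for all $k'\ge k$, so $\mathbf E(fh)=0$. These functions span a dense subspace, and hence $f=0$. The noise is nontrivial by Proposition 3.8, so it is black. ∎

Together with Proposition 2.8, this proves Theorem 0.2.

## 5. The critical exponent

It remains to prove Theorem 0.4. In §5.1 we treat flows with diffusive increments. In §5.2 we run our construction with geometric scales.

### 5.1 Diffusive flows are classical

**5.1 Recollection** (Tsirelson [Tsi04a, §§3, 5, 6]). For a finite union $E$ of intervals, let $\mathcal F_E$ be the join of their $\sigma$-fields. Every $f\in L^2(\mathcal F_{s,t})$ has a *spectral measure* $\mu_f$. This is a finite measure on the compact subsets of $[s,t]$ such that
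$$\mu_f\{C:C\subset E\}=\|\mathbf E(f\mid\mathcal F_E)\|_2^2$$
for every such $E$. For each fixed $u$, the sets containing $u$ have measure zero. The function $f$ is $\sigma(H_1)$-measurable if and only if $\mu_f$ is concentrated on finite sets.

**5.2 Proposition.** *Let $X$ be a flow in a compact monoid with a subinvariant metric $d$. If $\mathbf E\,d(X_{0,t},1)^2\le Kt$ for small $t$, then its noise is classical.*

*Proof.* Let $f=h(X_{s,t})$, where $h$ is $1$-Lipschitz. Divide $[s,t]$ into $n$ equal intervals $I_i=[t_{i-1},t_i]$. The function
$$f_i=h(X_{s,t_{i-1}}X_{t_i,t})$$
is $\mathcal F_{\mathbf R\setminus I_i}$-measurable, and subinvariance gives $|f-f_i|\le d(X_{t_{i-1},t_i},1)$. For large $n$, it follows that
$$\int\#\{i:C\cap I_i\ne\varnothing\}\,d\mu_f(C)=\sum_i\|f-\mathbf E(f\mid\mathcal F_{\mathbf R\setminus I_i})\|_2^2\le K(t-s).$$
By Fatou's lemma, $\mu_f$ is concentrated on finite sets. The functions $f$ of this form generate $\mathcal F_{-\infty,\infty}$, so Recollection 5.1 completes the proof. ∎

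### 5.2 Nonclassical Hölder flows

Fix $M\ge M_0$, and apply Proposition 3.8 with $\delta_k=M^{-k}$. Put
$$\lambda=16\sqrt M,\qquad \alpha=\frac12-\frac{\log16}{\log M}>0 .$$
Then $2c_k\delta_k\le\lambda$ and $\lambda^n\delta_n=\delta_n^\alpha$.

**5.3 Lemma.** *For every $k$ there is a constant $K_k$ with the following property. Let $a,e,b\in S^\circ$, with $e$ of length $t$. Let $z$ and $z'$ be the solutions underlying $ab$ and $aeb$. Then $\|z_v-z'_v\|_\infty\le K_kt^\alpha$ whenever $|v|=k$.*

*Proof.* Let $s$ be the length of $a$. The solution $z'$ agrees with $z$ on $(-\infty,s)$ and with $\tau_tz$ on $(s+t,\infty)$. Define
$$y_w(u)=\begin{cases}z_w(u),&u\le s,\\ z_w(u-t),&u>s,\end{cases}\qquad E_j=\max_{|w|=j}\|z'_w-y_w\|_{L^1(\mathbf R)} .$$
At level $j$, the families $y$ and $z'$ can differ only on $[s,s+t+2\delta_j]$. So $E_j\le2t+4\delta_j$.

The family $y$ satisfies (2) at level $j$ except possibly for $u\in(s,s+\delta_j)$. For such $u$, put $p=z_{w0}z_{w1}$. The integral defining $y_w(u)$ differs from the integral of $y_{w0}y_{w1}$ over $[u-\delta_j,u]$ by
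$$\int_{u-t-\delta_j}^{s-t}p-\int_{u-\delta_j}^{s}p ,$$
which has absolute value at most $2t$. Repeating the proof of Lemma 2.3 with this error term gives
$$\|z'_w-y_w\|_\infty\le2c_j(E_{j+1}+t),\qquad E_j\le\lambda(E_{j+1}+t).$$
Since $\lambda\ge2$, we get $E_j+2t\le\lambda(E_{j+1}+2t)$.

Suppose that $0<t\le\delta_{k+1}$, and choose $n\ge k+1$ with $\delta_{n+1}<t\le\delta_n$. Then
$$E_{k+1}+t\le\lambda^n(E_n+2t)\le8\lambda^n\delta_n\le8(Mt)^\alpha .$$
Also $\|y_v-z_v\|_\infty\le2c_kt$, because $z_v$ is $2c_k$-Lipschitz. Therefore
$$\|z_v-z'_v\|_\infty\le2c_k(8M^\alpha+1)\,t^\alpha .$$
For $t>\delta_{k+1}$, use the trivial bound $2\le2\delta_{k+1}^{-\alpha}t^\alpha$. For $t=0$, we have $e=1$. ∎

**5.4 Proposition.** *Let $0<\beta<1/2$, and choose $M$ so large that $\alpha\ge\beta$. Then the noise of $X$ is nonclassical, and $S$ has a subinvariant metric $d$ with*
$$d(X_{s,t}(x),1)\le(t-s)^\beta\qquad\text{for all }x\in\Xi\text{ and }s\le t .$$

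*Proof.* The first statement is Corollary 4.4.

Enumerate as $\varphi_1,\varphi_2,\dots$ the function $(t,x)\mapsto e^{-t}$ and the functions $(t,x)\mapsto e^{-t}x_v(u)$, for $v\in V$ and $u\in\mathbf Q$. Extend them by zero at $\infty$. They are continuous on $S$, bounded by $1$, and separate points.

By Lemma 5.3 and the inequality $1-e^{-t}\le t^\alpha$, there are constants $N_i\ge2$ such that
$$|\varphi_i(ayb)-\varphi_i(ab)|\le N_it^\alpha$$
for all $a,b\in S$ and all $y\in S^\circ$ of length $t$. The metric
$$d_0(y,y')=\sum_{i\ge1}2^{-i}N_i^{-1}|\varphi_i(y)-\varphi_i(y')|$$
defines the topology of $S$ and is bounded by $1$. Let $d$ be the subinvariant metric obtained from $d_0$ by Observation 1.2. For $y$ of length $t$, we have
$$d(y,1)\le\min(1,t^\alpha)\le t^\beta .$$
Since $X_{s,t}(x)$ has length $t-s$, the proposition follows. ∎
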